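\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{state}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\tY}{\widetilde Y}
\newcommand{\oU}{\overline U}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Weight multiplicities of Demazure modules]
{A rank one proof of the weight multiplicity formula for Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ion's formula, which expresses the weight
multiplicities of Demazure modules as numbers of irreducible
components in the affine flag variety of the dual group. A computation
in $SL_2$ shows that these numbers satisfy Demazure's recursion.
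\end{abstract}
\maketitle

\section*{Introduction}

Consider a complex connected reductive group $G$, a Borel subgroup $B$
and a maximal torus $T\subset B$. Each $\lambda\in X^*(T)$ is an
extremal weight of a unique irreducible $G$--module. The $B$--submodule
generated by its weight space is the Demazure module $D_\lambda$. We
write $m_{\lambda,\mu}$ for the multiplicity of the weight $\mu$ in
$D_\lambda$.

Ion \cite{ion} found these numbers in the geometry of the dual group
$G^\vee$. Put $F=\C((x))$ and $K=G^\vee(\C[[x]])$. Let $I\subset K$ be
the Iwahori subgroup attached to a Borel subgroup $B^\vee$, and let
$\oU$ be the unipotent radical of the opposite Borel subgroup (the
conventions are fixed in Section \ref{flag}). The varieties in
question are
$$
M_{\lambda,\mu}=\bigl(\oU(F)x^{-\mu}I\cap Kx^{-\lambda}I\bigr)/I
\ \subset\ G^\vee(F)/I .
$$
The purpose of this note is to prove his theorem directly, in the
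following form. The number $n_{\lambda,\mu}$ is defined in
\eqref{dims}.

\begin{state}\label{main}
For all $\lambda,\mu\in X^*(T)$, the variety $M_{\lambda,\mu}$ has
exactly $m_{\lambda,\mu}$ irreducible components of top dimension. It
is empty if $m_{\lambda,\mu}=0$, and has dimension $n_{\lambda,\mu}$
otherwise.
\end{state}

The proof in \cite{ion} combines two theorems on nonsymmetric Macdonald
polynomials, one giving Demazure characters and the other $p$--adic
volumes. It then passes from finite fields to $\C$ through the
Lefschetz formula and Deligne's theorem on weights. Schwer
\cite[Theorem 11.7]{schwer} obtained a version for the affine
Grassmannian from the affine Hecke algebra and positively folded
galleries. Zhou \cite{zhou} showed, by the methods of Mirkovi\'c and
Vilonen \cite{mv}, that the intersections in that version are
equidimensional.

The argument below takes place over $\C$ and uses no Hecke algebras,
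galleries, point counts or cohomology. Its inputs are the Demazure
character formula and the basic structure of $G^\vee(F)/I$. For a simple
root $\alpha$, a product of $2\times2$ matrices sorts the components
into $\alpha$--strings (Lemma \ref{strings}). A $\mathbb P^1$--fibration
then acts on these strings as the Demazure operator does (Lemma
\ref{step}). The dimension and the emptiness assertion come out of the
same induction.

Several ideas are borrowed. Slicing along a Levi subgroup of semisimple
rank one is how Braverman, Finkelberg and Gaitsgory \cite{bg,bfg}
construct crystals from Mirkovi\'c--Vilonen cycles; see also
\cite{baugau}. The matrix identity is a form of the folding relation
used in \cite{prs}. Our strings imitate Kashiwara's string property of
Demazure crystals \cite{kashiwara}. The recursion itself is the leading
term of a familiar kind of recursion by Demazure--Lusztig operators;
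compare \cite{ram,bbl}. No result of these papers is used in the proof.

\section{Preliminaries}

\subsection{}\label{roots}
Let $X=X^*(T)$, let $R^+$ be the set of roots of $B$, and let $W$ be the
Weyl group, with longest element $w_\circ$. Let $\rho$ be half the sum
of the positive coroots, so that $\pair{\alpha}{\rho}=1$ for every
simple root $\alpha$. With $\lambda_+$ the dominant weight in
$W\lambda$, put
\begin{equation}\label{dims}
d_\lambda=\pair{\lambda_+}{\rho}
+\#\{\beta\in R^+ : \pair{\lambda}{\beta^\vee}\le0\},
\qquad n_{\lambda,\mu}=d_\lambda-\pair{\mu}{\rho}.
\end{equation}
This is the number $n_{\lambda,\mu}$ of \cite{ion}, written without
reference to the affine Weyl group.

Every weight is reached from a dominant one by finitely many steps
$\lambda\mapsto s_\alpha\lambda$ with $\alpha$ simple and
$\pair{\lambda}{\alpha^\vee}>0$. Since $s_\alpha$ permutes
$R^+\setminus\{\alpha\}$, each step increases $d_\lambda$ by one.

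\subsection{}\label{flag}
We identify $X$ with the cocharacter lattice of a maximal torus
$T^\vee$ of $G^\vee$, and write $x^\nu=\nu(x)$. The roots of $\oU$ are
the positive coroots, and those of $B^\vee$ are the negative ones. This
is the convention implicit in the formula for the modular function in
\cite[Section 3.5]{ion}. The opposite choice would replace
$(\lambda,\mu)$ by $(w_\circ\lambda,w_\circ\mu)$.

Put $\cO=\C[[x]]$ and $N=\oU(F)$. The group $I$ is the preimage of
$B^\vee$ in $K=G^\vee(\cO)$. In the ind--variety $\cF=G^\vee(F)/I$ set
$$
y_\nu=x^{-\nu}I,\qquad Y_\lambda=Ky_\lambda,\qquad S_\mu=Ny_\mu,
$$
so that $M_{\lambda,\mu}=Y_\lambda\cap S_\mu$. We use the following
standard facts (see \cite{im} and \cite[Chapters VI, VII and
XIII]{kumar}).

The $Y_\lambda$ are the $K$--orbits on $\cF$, and they are pairwise
distinct. Each is a finite dimensional variety, on whose closure $K$
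acts algebraically through some $G^\vee(\cO/x^r\cO)$. The $S_\mu$ are
locally closed, and a given $Y_\lambda$ meets only finitely many of
them. For the action of a cocharacter of $T^\vee$ on $\cF$, the
attracting set of a fixed point is locally closed. Finally,
$I=B^\vee(\cO)(I\cap N)$.

\subsection{}
Dimensions and numbers of components will be recorded together. Let
$\LL$ consist of $0$ and the monomials $cq^d$, where $c$ is a positive
integer and $d\in\frac12\Z$. Multiply these as usual, and add them by
\emph{keeping only the leading term} of the usual sum. For example,
$q+q=2q$ and $q+1=q$. This makes $\LL$ a commutative semiring.

For a constructible subset $V$ of a variety put $[V]=cq^{\dim V}\in\LL$,
where $c$ is the number of top dimensional irreducible components of
$V$, and put $[\emptyset]=0$. Equivalently, $[V]=\sum_iq^{\dim V_i}$ for
any partition of $V$ into finitely many irreducible constructible sets
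$V_i$. Hence $[V]$ is additive in finite disjoint unions, multiplicative
in products, and unchanged when $V$ is replaced by its image under an
injective morphism.

For a finite union $Y$ of $K$--orbits in $\cF$, define the formal sum
$$
\ch Y=\sum_{\mu\in X}[Y\cap S_\mu]\,q^{\pair{\mu}{\rho}}e^\mu ,
$$
with coefficients in $\LL$. If $\chi_\lambda=\sum_\mu m_{\lambda,\mu}e^\mu$
is the character of $D_\lambda$, then Theorem \ref{main} says precisely
that
\begin{equation}\label{goal}
\ch Y_\lambda=q^{d_\lambda}\chi_\lambda .
\end{equation}

\section{Demazure modules}

In this section and the next we fix a simple root $\alpha$, and write
$s=s_\alpha$ and $k_\nu=\pair{\nu}{\alpha^\vee}$. The Demazure operator
on $\Z[X]$ is
$$
\Delta f=\frac{f-e^{-\alpha}s(f)}{1-e^{-\alpha}} .
$$
We recall the Demazure character formula; see \cite{andersen} or
\cite[Section 8.2]{kumar}.

\begin{Thm}\label{dcf}
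If $\lambda$ is dominant, then $\chi_\lambda=e^\lambda$. For any
$\lambda$ with $k_\lambda>0$, we have
$\chi_{s\lambda}=\Delta\chi_\lambda$.
\end{Thm}

For $\nu\in X$ put
$$
\Sigma(\nu)=\{\nu+j\alpha : j\in\Z,\ 0\le j\le\max(0,-k_\nu)\},\qquad
\xi_\nu=\sum_{\mu\in\Sigma(\nu)}e^\mu .
$$
Thus $\Sigma(\nu)$ is the single weight $\nu$ if $k_\nu>0$, and the
whole string from $\nu$ to $s\nu$ if $k_\nu\le0$. Let $\nu^\flat=s\nu$
in the first case and $\nu^\flat=\nu$ in the second. Then
$\Delta\xi_\nu=\xi_{\nu^\flat}$: the first case is a geometric series,
and in the second $\xi_\nu$ is $s$--invariant.

\begin{Lm}\label{operator}
Let $k_\lambda>0$. If $q^d\chi_\lambda=\sum_\nu c_\nu\xi_\nu$ is a finite
sum with $c_\nu\in\LL$, then
$q^d\chi_{s\lambda}=\sum_\nu c_\nu\xi_{\nu^\flat}$.
\end{Lm}

\begin{proof}
Suppose $c_\nu\ne0$. Then $c_\nu$ contributes to the coefficient of
$e^\nu$, which is therefore nonzero, and so has degree $d$. It follows
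that $\deg c_\nu\le d$, and that $\nu\in\Sigma(\tau)$ for some $\tau$
with $\deg c_\tau=d$. We then have $\Sigma(\nu)\subset\Sigma(\tau)$ and
$\Sigma(\nu^\flat)\subset\Sigma(\tau^\flat)$. So the terms with
$\deg c_\nu<d$ can be deleted from both sums without changing them.
After this, the hypothesis is $q^d$ times an identity in $\Z[X]$, to
which we apply $\Delta$.
\end{proof}

\section{Reduction to rank one}

\subsection{}
Let $\varphi:SL_2\to G^\vee$ be the homomorphism attached to the root
$\alpha^\vee$, so that $\varphi(\operatorname{diag}(z,z^{-1}))=\alpha(z)$.
Put
$$
u_+(a)=\varphi\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
u_-(a)=\varphi\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
\dot s=\varphi\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
We have $x^\nu u_\pm(a)x^{-\nu}=u_\pm(x^{\pm k_\nu}a)$, and therefore
\begin{equation}\label{stab}
u_+(a)y_\nu=y_\nu\iff a\in x^{1-k_\nu}\cO,\qquad
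u_-(a)y_\nu=y_\nu\iff a\in x^{k_\nu}\cO .
\end{equation}

Let $L$ be the group generated by $T^\vee(F)$ and $\varphi(SL_2(F))$.
Let $N'\subset N$ be generated by the root subgroups of the positive
coroots other than $\alpha^\vee$. Then $L$ normalizes $N'$, and
$N=N'u_+(F)$.

The sum $\eta$ of the positive roots other than $\alpha$ pairs to zero
with $\alpha^\vee$, and positively with all other positive coroots. So
$\eta(\C^\times)\subset I$ centralizes $L$ and contracts $N'$. This
gives $\lim_{z\to0}\eta(z)ny=y$ for $n\in N'$ and $y\in Ly_0$.
Consequently
\begin{equation}\label{disjoint}
\text{the orbits $N'y$, for $y\in Ly_0$, are pairwise disjoint.}
\end{equation}
It also shows that $N'y_\nu$ is the set of points of $S_\nu$ attracted
to $y_\nu$, so it is locally closed.

For a finite union $Y$ of $K$--orbits, define
$$
Y(\nu)=Y\cap N'y_\nu,\qquad
c_\nu(Y)=[Y(\nu)]\,q^{\pair{\nu}{\rho}+\max(0,1-k_\nu)} .
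$$
Only finitely many $Y(\nu)$ are nonempty. Since $K$ preserves $Y$ and
$L$ normalizes $N'$,
\begin{equation}\label{move}
Y\cap N'gy_\nu=gY(\nu)\qquad\text{for all }g\in K\cap L .
\end{equation}

\subsection{}
Our first step is to assemble the intersections $Y\cap S_\mu$ from the
slices $Y(\nu)$.

\begin{Lm}\label{strings}
For every finite union $Y$ of $K$--orbits,
$\ch Y=\sum_\nu c_\nu(Y)\,\xi_\nu$.
\end{Lm}

\begin{proof}
Fix $\mu$ and put $m=k_\mu$. By \eqref{stab} and \eqref{disjoint},
$S_\mu$ is the disjoint union of the sets $N'u_+(a)y_\mu$, where $a$
runs over the Laurent polynomials in $x$ with all exponents at most
$-m$. Let $A_j$ be the set of those $a$ with a pole of order exactly
$j\ge0$ at $x=0$. Then $A_0\cong\C^{\max(0,1-m)}$. For $j\ge1$, the set
$A_j$ is empty if $j<m$, and $A_j\cong\C^\times\times\C^{j-m}$ if
$j\ge m$. In terms of $\nu=\mu-j\alpha$, for which $k_\nu=m-2j$, this
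reads
\begin{equation}\label{A}
[A_j]=\begin{cases}
q^{\max(0,1-k_\nu)-j}&\text{if }\mu\in\Sigma(\nu),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For $a\in A_0$ put $g(a)=u_+(a)$. For $a\in A_j$ with $j\ge1$ put
$$
g(a)=u_+(a)\,u_-(-a^{-1})\,x^{-j\alpha}
=\varphi\begin{pmatrix}0&x^ja\\-(x^ja)^{-1}&x^j\end{pmatrix}.
$$
In the second case $x^ja$ is a unit of $\cO$, and $u_-(-a^{-1})$ fixes
$y_\mu$ by \eqref{stab}, because $j\ge m$. So in both cases $g(a)$ lies
in $K\cap L$, depends algebraically on $a\in A_j$, and satisfies
$$
u_+(a)y_\mu=g(a)y_{\mu-j\alpha}.
$$
By \eqref{move}, the map $(a,y)\mapsto g(a)y$ is a bijective morphism
$$
\bigsqcup_{j\ge0}A_j\times Y(\mu-j\alpha)\longrightarrow Y\cap S_\mu .
$$
Using \eqref{A} and $\pair{\mu}{\rho}-j=\pair{\mu-j\alpha}{\rho}$, we
obtain
$$
[Y\cap S_\mu]\,q^{\pair{\mu}{\rho}}
=\sum_{\nu\,:\,\mu\in\Sigma(\nu)}c_\nu(Y).\qedhere
$$
\end{proof}

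\subsection{}
Let $P=I\sqcup I\dot sI$ be the parahoric subgroup attached to $\alpha$,
and let $p:\cF\to G^\vee(F)/P$ be the projection. Its fibre $P/I$ is a
projective line, made up of the points $u_+(c)I$ with $c\in\C$ and the
point $\dot sI$. Translating by $x^{-\nu}$, we find that the fibre
through $y_\nu$ is
\begin{equation}\label{line}
\ell_\nu=\{u_+(cx^{-k_\nu})y_\nu : c\in\C\}\sqcup\{\dot sy_{s\nu}\}
\ \subset\ Ly_0 .
\end{equation}
Note that $u_+(cx^{-k_\nu})\in K\cap L$ when $k_\nu\le0$.

\begin{Lm}\label{step}
If $k_\lambda>0$, then
$\ch(Y_\lambda\sqcup Y_{s\lambda})=q\sum_\nu c_\nu(Y_\lambda)\,\xi_{\nu^\flat}$.
\end{Lm}

\begin{proof}
Write $Y=Y_\lambda$ and $\tY=Y_\lambda\sqcup Y_{s\lambda}$. By
\eqref{line}, the line $\ell_{s\lambda}$ has one point in $Y_\lambda$
and all its other points in $Y_{s\lambda}$. Since $K$ permutes the fibres
of $p$, it follows that $p$ is injective on $Y$ and that
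$\tY=p^{-1}(p(Y))$.

Fix $\nu$ with $k_\nu\le0$. We compute the class of
$Z=p(Y)\cap N'p(y_\nu)$ in two ways. First, let $y\in\ell_\nu$. By
\eqref{disjoint}, the orbit $N'y$ meets $\ell_\nu$ only in $y$, so $p$ is
injective on $N'y$. Hence $p$ maps $\tY\cap N'y$ bijectively onto $Z$.
Taking $y=y_\nu$ and $y=\dot sy_{s\nu}$, and using \eqref{move}, we get
$[\tY(\nu)]=[\tY(s\nu)]=[Z]$. Second, $p$ maps $Y\cap N'\ell_\nu$
bijectively onto $Z$. By \eqref{disjoint}, \eqref{move} and
\eqref{line},
$$
Y\cap N'\ell_\nu
=\bigsqcup_{c\in\C}u_+(cx^{-k_\nu})Y(\nu)\ \sqcup\ \dot sY(s\nu).
$$
Therefore
$$
[\tY(\nu)]=[\tY(s\nu)]=q[Y(\nu)]+[Y(s\nu)].
$$

If $k_\nu=0$, this gives $c_\nu(\tY)=(q+1)c_\nu(Y)=qc_\nu(Y)$. If
$k_\nu<0$, then, as $\pair{s\nu}{\rho}=\pair{\nu}{\rho}-k_\nu$, it gives
$$
c_\nu(\tY)=q\,c_\nu(Y)+q\,c_{s\nu}(Y),\qquad
c_{s\nu}(\tY)=q^{-1}c_\nu(\tY).
$$
Now apply Lemma \ref{strings} to $\tY$. For $k_\nu<0$, the term
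$c_{s\nu}(\tY)\xi_{s\nu}=q^{-1}c_\nu(\tY)e^{s\nu}$ is absorbed by
$c_\nu(\tY)\xi_\nu$, since $s\nu\in\Sigma(\nu)$. The remaining terms,
those with $k_\nu\le0$, add up to the asserted sum.
\end{proof}

\section{The multiplicity formula}

\subsection{The dominant case}\label{dominant}
Let $\lambda$ be dominant. Then $x^{-\lambda}B^\vee(\cO)x^\lambda\subset K$,
and so $Kx^{-\lambda}I=Kx^{-\lambda}(I\cap N)$. If $ny_\mu\in Y_\lambda$
with $n\in N$, we can therefore write
$$
nx^{-\mu}=gx^{-\lambda}n',\qquad g\in K,\quad n'\in I\cap N .
$$
The element $g$ lies in $K\cap T^\vee(F)N=T^\vee(\cO)\oU(\cO)$, and its
torus component is $x^{\lambda-\mu}$. Hence $\mu=\lambda$ and
$g\in\oU(\cO)$.

This shows that $M_{\lambda,\mu}$ is empty for $\mu\ne\lambda$, and that
$M_{\lambda,\lambda}=\oU(\cO)y_\lambda$. This orbit is irreducible. The
stabilizer of $y_\lambda$ in $\oU(\cO)$ is a product over the positive
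coroots $\beta^\vee$. As in \eqref{stab}, the factor for $\beta^\vee$
has codimension $\max(0,1-\pair{\lambda}{\beta^\vee})$ in the
$\cO$--points of its root subgroup. Thus
$$
\dim M_{\lambda,\lambda}=\#\{\beta\in R^+:\pair{\lambda}{\beta^\vee}=0\}
=d_\lambda-\pair{\lambda}{\rho}.
$$
So $\ch Y_\lambda=q^{d_\lambda}e^\lambda$, which is \eqref{goal}.

\subsection{Proof of Theorem \ref{main}}
By Sections \ref{roots} and \ref{dominant}, it is enough to deduce
\eqref{goal} for $s\lambda$ from \eqref{goal} for $\lambda$, where
$s=s_\alpha$ is a simple reflection and
$\pair{\lambda}{\alpha^\vee}>0$. By Lemma \ref{strings}, the hypothesis
reads $q^{d_\lambda}\chi_\lambda=\sum_\nu c_\nu(Y_\lambda)\xi_\nu$.
Lemmas \ref{step} and \ref{operator} then give
$$
\ch Y_\lambda+\ch Y_{s\lambda}
=q\sum_\nu c_\nu(Y_\lambda)\,\xi_{\nu^\flat}
=q^{d_\lambda+1}\chi_{s\lambda}.
$$
The nonzero coefficients of $\ch Y_\lambda$ have degree $d_\lambda$,
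while those on the right have degree $d_\lambda+1=d_{s\lambda}$. Hence
$\ch Y_{s\lambda}=q^{d_{s\lambda}}\chi_{s\lambda}$. \qed

\subsection{Final remarks}
The emptiness assertion is needed for the formula to hold as stated. A
limit of $|M_{\lambda,\mu}(\mathbb F_t)|/t^{n_{\lambda,\mu}}$ sees only
components of dimension $n_{\lambda,\mu}$. When $m_{\lambda,\mu}=0$, it
does not by itself exclude a nonempty variety of smaller dimension.
Here this is excluded by Lemma \ref{operator}, which shows that terms
of lower degree produce no new weights.

The count for irreducible modules (compare \cite[Corollary 7.4]{mv} and
\cite[Theorem 4.2]{ion}) also follows. Let $V$ be the irreducible
$G$--module of highest weight $\lambda$, with weight spaces $V_\mu$, and
put $Z_\mu=(Nx^{-\mu}K\cap Kx^{-\lambda}K)/K$. The projection to
$G^\vee(F)/K$ maps $\bigsqcup_{\nu\in W\lambda}M_{\nu,\mu}$ onto
$Z_\mu$, and its fibres are affine spaces of dimension $|R^+|$. By
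\eqref{goal},
$$
[Z_\mu]\,q^{|R^+|+\pair{\mu}{\rho}}
=\sum_{\nu\in W\lambda}m_{\nu,\mu}\,q^{d_\nu}.
$$
On $W\lambda$, the number $d_\nu$ takes its maximum
$\pair{\lambda}{\rho}+|R^+|$ only at $w_\circ\lambda$. Moreover,
$D_\nu\subset D_{w_\circ\lambda}=V$. Therefore
$[Z_\mu]=(\dim V_\mu)\,q^{\pair{\lambda-\mu}{\rho}}$.

\end{document}
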